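\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ot}{\otimes}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Locality of Qubit--Qudit PPT States\\ under Projective Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

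\begin{document}
\maketitle

\begin{abstract}
Every state on $\C^2\ot\C^n$ with positive partial transpose has a local
hidden state model for all two-outcome measurements on the qubit, and in
particular for all projective ones.  With such measurements it violates no
Bell inequality, whatever is measured on the second factor.  We obtain the
model from a sharp trace norm inequality.  Together with the two-qutrit
example of V\'ertesi and Brunner, this shows that the Peres conjecture for
projective measurements holds on $\C^m\ot\C^n$ exactly when
$\min(m,n)\leqslant2$.
\end{abstract}

\paragraph{AI Declaration.}
An AI system found the proofs and wrote this text.  No human has refereed it.

\section{Introduction}

Separable states have positive partial transpose (PPT), and they satisfy all
Bell inequalities.  Peres conjectured that the first property implies the
second \cite{Peres}.  Pusey proposed the stronger statement that PPT states
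have local hidden state models, so that they cannot be used for steering
\cite{Pusey}.  We prove both statements when the first party holds a qubit
and performs two-outcome measurements.  The number of settings is arbitrary,
as are the dimension and the measurements of the second party.

Both conjectures fail for two qutrits.  Moroder, Gittsovich, Huber and G\"uhne
found a steerable PPT state on $\C^3\ot\C^3$ \cite{MGHG}, and V\'ertesi and
Brunner found one that violates a Bell inequality with projective
measurements \cite{VB}.  Yu and Oh gave a family of such states on
$\C^d\ot\C^d$, $d\geqslant3$, and left its extension to unequal dimensions
open \cite{YO}.  The two-qutrit example embeds into $\C^m\ot\C^n$ whenever
$m,n\geqslant3$, while PPT states on $\C^2\ot\C^2$ and $\C^2\ot\C^3$ are
separable \cite{Woronowicz,HHH}.  This leaves $\C^2\ot\C^n$ with
$n\geqslant4$, where entangled PPT states do exist
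\cite{Woronowicz,Horodecki}.  Like all PPT states, they satisfy the CHSH
inequality \cite{WW}.  Hirsch, Quintino, V\'ertesi, Pusey and Brunner computed
local hidden state models for states in Horodecki's family on $\C^2\ot\C^4$
\cite[Appendix~D]{HQVPB}.  Our theorem applies to every PPT state and every
$n$, so it decides the projective case in all dimensions.  It does not cover
general qubit POVMs with three or more outcomes.

The hidden variable is a point of the sphere, and the qubit answers according
to the hemisphere containing it.  This response function goes back to Kochen
and Specker \cite{KS} and to Werner \cite{Werner}.  For two qubits, and for
channels between qubits, criteria in terms of a spherical mean were developed
in \cite{JHAZW,NV,Zhang,CZ}.  For arbitrary $n$ we need the implication
\begin{equation}\label{eq:intro}
  \pm\sum_{k=1}^3\sigma_k\ot X_k\leqslant I_2\ot R
  \quad\Longrightarrow\quad
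  \int_{\Sph}\Bigl\|\sum_{k=1}^3v_kX_k\Bigr\|_1\,dv\leqslant\frac12\tr R,
\end{equation}
where the $\sigma_k$ are the Pauli matrices and $dv$ is the uniform
probability measure.  An extremizer for \eqref{eq:intro} satisfies a matrix
identity.  Squaring that identity produces an average over pairs of
directions, and each pair spans only a plane.  We estimate the planar average
with the Poisson kernel of a contraction.  The error is a commutator term,
and the PPT condition leaves exactly enough room for it.

\section{Preliminaries}

We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|_2$ for the
Hilbert--Schmidt norm, and $\tr_1$ for the partial trace over the first
factor.  For a square matrix $T$, put $\im T=(T-T^*)/2i$.  We set $\sgn0=0$,
and apply $\sgn$ and $|\cdot|$ to Hermitian matrices by functional calculus.

\begin{lemma}\label{lem:trace-norm}
Let $N\in\Mat_n(\C)$ and $L\in\Her_n(\C)$.  If
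$|\xi^*N\xi|\leqslant\xi^*L\xi$ for all $\xi\in\C^n$, then
$\|N\|_1\leqslant\tr L$.
\end{lemma}

\begin{proof}
Choose a unitary $U$ with $\|N\|_1=\tr(NU)$, and an orthonormal basis
$(\xi_j)$ of eigenvectors of $U$.  Then
$\tr(NU)\leqslant\sum_j|\xi_j^*N\xi_j|\leqslant\tr L$.
\end{proof}

For a triple $X=(X_1,X_2,X_3)$ of $n\times n$ matrices and $v\in\R^3$, put
\[
  X(v)=\sum_{k=1}^3v_kX_k,
  \qquad
  S_X=\sum_{k=1}^3\sigma_k\ot X_k.
\]
We call $(R,X)\in\Her_n(\C)\times\Her_n(\C)^3$ an \emph{admissible pair} of
size $n$ if
\[
  -I_2\ot R\leqslant S_X\leqslant I_2\ot R.
\]
Admissibility is preserved when the same congruence $Y\mapsto K^*YK$ is
applied to all four matrices.

\begin{lemma}\label{lem:admissible}
Let $\rho$ be a Hermitian operator on $\C^2\ot\C^n$, and write
\[
  \rho=\tfrac12(I_2\ot R+S_X),
  \qquad R=\tr_1\rho,
  \qquad X_k=\tr_1\bigl((\sigma_k\ot I_n)\rho\bigr).
\]
If $\rho\geqslant0$, then $\pm X(v)\leqslant R$ for all $v\in\Sph$.
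Moreover, $\rho$ and its partial transpose are both positive semidefinite if
and only if $(R,X)$ is admissible.
\end{lemma}

\begin{proof}
Compressing the first factor of $2\rho$ to a unit vector with Bloch vector
$\pm v$ gives $R\pm X(v)$.  Since $\sigma_2\sigma_k^T\sigma_2=-\sigma_k$, the
transpose of $2\rho$ on the first factor is unitarily equivalent to
$I_2\ot R-S_X$.
\end{proof}

A two-outcome measurement on $\C^2$ is a pair $(M,I_2-M)$ with
$0\leqslant M\leqslant I_2$.  In coordinates,
\begin{equation}\label{eq:effect}
  M=\alpha I_2+\sigma(x),
  \qquad x\in\R^3,\quad |x|\leqslant\min(\alpha,1-\alpha).
\end{equation}
A projective measurement on $\C^2$ has at most two nonzero projections, so
it is of this form.

Let $\rho$ be a state on $\C^2\ot\C^n$.  Following \cite{Werner,WJD}, a
\emph{local hidden state model} for these measurements consists of a positive
$\Mat_n(\C)$-valued measure $G$ and measurable functions $p_M$ with values in
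$[0,1]$, such that $p_M+p_{I_2-M}=1$ and
\begin{equation}\label{eq:lhs}
  \tr_1\bigl((M\ot I_n)\rho\bigr)=\int p_M\,dG
  \qquad(0\leqslant M\leqslant I_2).
\end{equation}
In this case $\mu=\tr G$ is a probability measure, and $\tau=dG/d\mu$ is
almost everywhere a density matrix.  For every POVM $(N_b)$ on $\C^n$,
\[
  \tr\bigl((M\ot N_b)\rho\bigr)
  =\int p_M(v)\,\tr\bigl(N_b\tau(v)\bigr)\,d\mu(v).
\]
This is a local hidden variable model, so these probabilities satisfy every
Bell inequality.

\begin{theorem}\label{thm:main}
For every $n$, every PPT state on $\C^2\ot\C^n$ has a local hidden state
model for all two-outcome measurements on $\C^2$.  The measure $G$ can be
chosen on $\Sph$, with
\[
  p_M(v)=\alpha+|x|\sgn(x\cdot v)
\]
for $M$ as in \eqref{eq:effect}.
\end{theorem}

\section{Two reductions}

Define
\[
  c_n=\max\left\{\int_{\Sph}\|X(v)\|_1\,dv\ \middle|\
  (R,X)\text{ admissible of size }n,\ \tr R=1\right\}.
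\]
By Lemma~\ref{lem:admissible}, an admissible pair has $\pm X_k\leqslant R$,
so the maximum is taken over a compact set.  Scaling and padding with zeros
give
\begin{equation}\label{eq:cn}
  \int_{\Sph}\|X(v)\|_1\,dv\leqslant c_n\tr R
\end{equation}
for every admissible pair of size at most $n$.

\begin{lemma}\label{lem:duality}
If $c_n\leqslant\frac12$, then Theorem~\ref{thm:main} holds on
$\C^2\ot\C^n$.
\end{lemma}

\begin{proof}
Let $(R,X)$ be the admissible pair of a PPT state $\rho$.  Consider the finite
$\Her_n(\C)$-valued Borel measures $\nu$ on $\Sph$ for which both measures
\begin{equation}\label{eq:majorant}
  d\nu(v)\pm X(v)\,dv
\end{equation}
are positive.  Each such $\nu$ is positive.  Let $\mathcal K$ be the set of
their total masses $\nu(\Sph)$.  It is nonempty, convex, and stable under
adding positive semidefinite matrices.  It is also closed, because a sequence
of positive measures of bounded mass on $\Sph$ has a weak-$*$ convergent
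subsequence.

We claim that $R/2\in\mathcal K$.  Otherwise there are $W\in\Her_n(\C)$ and
$t\in\R$ with
\[
  \tr(WK)\geqslant t>\tfrac12\tr(WR)
  \qquad(K\in\mathcal K).
\]
Stability under adding positive matrices forces $W\geqslant0$.  Since every
$K\in\mathcal K$ is positive semidefinite, we may add a small multiple of
$I_n$ and assume $W>0$.  The measure
\[
  d\nu(v)=W^{-1/2}\,\bigl|W^{1/2}X(v)W^{1/2}\bigr|\,W^{-1/2}\,dv
\]
makes both measures \eqref{eq:majorant} positive.  Apply \eqref{eq:cn} to the
pair obtained from $(R,X)$ by congruence with $W^{1/2}$.  This gives
\[
  t\leqslant\tr\bigl(W\nu(\Sph)\bigr)
  =\int_{\Sph}\bigl\|W^{1/2}X(v)W^{1/2}\bigr\|_1\,dv
  \leqslant\tfrac12\tr(WR),
\]
a contradiction.

Now choose $\nu$ with total mass $R/2$.  The conditions on $\nu$ are
invariant under $v\mapsto-v$, so after averaging we may assume that $\nu$ is
even.  Put
\[
  dG(v)=2\,d\nu(v)+2X(v)\,dv.
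\]
Then $G$ is positive and $G(\Sph)=R$.  The function $\sgn(x\cdot v)$ is odd,
so its integral against $\nu$ vanishes.  Also
$\int_{\Sph}|x|\sgn(x\cdot v)\,v\,dv=x/2$.  Hence, for $M$ as in
\eqref{eq:effect},
\[
  \int_{\Sph}\bigl(\alpha+|x|\sgn(x\cdot v)\bigr)\,dG(v)
  =\alpha R+X(x)
  =\tr_1\bigl((M\ot I_n)\rho\bigr).
\]
This is \eqref{eq:lhs}.  By \eqref{eq:effect}, the functions $p_M$ take
values in $[0,1]$ and satisfy $p_M+p_{I_2-M}=1$.
\end{proof}

At an extremizer, equality in \eqref{eq:cn} holds even before the trace is
taken.

\begin{lemma}\label{lem:extremizer}
There is an admissible pair $(R,X)$ of size at most $n$ such that $R>0$,
$\tr R=1$, and
\begin{equation}\label{eq:stationary}
  \int_{\Sph}|X(v)|\,dv=c_nR.
\end{equation}
\end{lemma}

\begin{proof}
Take a pair attaining $c_n$.  If $R\xi=0$, then the positive semidefinite
matrices $R\pm X_k$ both annihilate $\xi$, so $X_k\xi=0$.  We may therefore
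restrict all four matrices to the range of $R$ and assume $R>0$.

Let $Z$ be Hermitian, put $K_t=I+tZ$, and define
\[
  q(t)=c_n\tr(K_tRK_t)
  -\int_{\Sph}\tr\bigl(\sgn(X(v))\,K_tX(v)K_t\bigr)\,dv
  \qquad(t\in\R).
\]
The integrand is real and at most $\|K_tX(v)K_t\|_1$, with equality at $t=0$.
By \eqref{eq:cn}, the polynomial $q$ is nonnegative, and $q(0)=0$.  Therefore
\[
  0=q'(0)=2\tr\left(Z\Bigl(c_nR-\int_{\Sph}|X(v)|\,dv\Bigr)\right).
\]
This holds for every Hermitian $Z$, which proves \eqref{eq:stationary}.
\end{proof}

\section{A planar rotation inequality}

Let $T\in\Mat_n(\C)$ have operator norm less than $1$.  Its Poisson kernel,
a standard object of dilation theory \cite{SNF}, is
\[
  P_T(\varphi)=I+\sum_{k\geqslant1}
  \bigl(e^{-ik\varphi}T^k+e^{ik\varphi}T^{*k}\bigr)
  \qquad(\varphi\in\R).
\]
Termwise integration gives, for $\psi\in\R$,
\begin{equation}\label{eq:moments}
  \int_0^{2\pi}P_T(\varphi)\,\frac{d\varphi}{2\pi}=I,
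  \qquad
  \int_0^{2\pi}\sin(\varphi-\psi)P_T(\varphi)\,\frac{d\varphi}{2\pi}
  =\im(e^{-i\psi}T).
\end{equation}
With $V=e^{-i\varphi}T$ we have
$P_T(\varphi)=(I-V)^{-1}+(I-V^*)^{-1}-I$, and hence
\begin{equation}\label{eq:factorizations}
  \begin{aligned}
    P_T(\varphi)&=(I-V^*)^{-1}(I-T^*T)(I-V)^{-1}\\
                &=(I-V)^{-1}(I-TT^*)(I-V^*)^{-1}.
  \end{aligned}
\end{equation}
In particular $P_T(\varphi)>0$.  For a continuous $2\pi$-periodic function
$p>0$, denote the geometric mean by
\[
  \gamma(p)=\exp\int_0^{2\pi}\log p(\varphi)\,\frac{d\varphi}{2\pi}.
\]
The next lemma uses the subharmonicity argument behind the elementary half of
Szeg\H o's theorem \cite{Szego}.

\begin{lemma}\label{lem:szego}
Let $0\neq\xi\in\C^n$ and $p(\varphi)=\xi^*P_T(\varphi)\xi$.  Then
\[
  \gamma(p)\geqslant
  \max\bigl\{\xi^*(I-T^*T)\xi,\ \xi^*(I-TT^*)\xi\bigr\}.
\]
\end{lemma}

\begin{proof}
The function $f(z)=(I-T^*T)^{1/2}(I-zT)^{-1}\xi$ is holomorphic near the
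closed unit disc, so $\log\|f\|^2$ is subharmonic there.  By
\eqref{eq:factorizations}, $p(\varphi)=\|f(e^{-i\varphi})\|^2$.  Thus
$\gamma(p)\geqslant\|f(0)\|^2=\xi^*(I-T^*T)\xi$.  For the other bound use
$\tilde f(z)=(I-TT^*)^{1/2}(I-zT^*)^{-1}\xi$, which satisfies
$p(\varphi)=\|\tilde f(e^{i\varphi})\|^2$.
\end{proof}

\begin{lemma}\label{lem:half-circles}
For every continuous $2\pi$-periodic $p>0$ and every $\psi\in\R$,
\[
  \left(\int_0^{2\pi}\sin(\varphi-\psi)\,p(\varphi)\,
  \frac{d\varphi}{2\pi}\right)^2+\frac{\gamma(p)^2}4
  \leqslant
  \left(\int_0^{2\pi}|\sin(\varphi-\psi)|\,p(\varphi)\,
  \frac{d\varphi}{2\pi}\right)^2.
\]
\end{lemma}

\begin{proof}
After a translation, $\psi=0$.  Let $J_+=[0,\pi]$, $J_-=[\pi,2\pi]$, and
\[
  m_\pm=\int_{J_\pm}|\sin\varphi|\,p(\varphi)\,\frac{d\varphi}{2\pi}.
\]
The mean of $\log|\sin\varphi|$ over either interval is $-\log2$.  Jensen's
inequality for the probability measure $d\varphi/\pi$ on $J_\pm$ gives
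\[
  2m_\pm\geqslant\frac12\exp\int_{J_\pm}\log p(\varphi)\,\frac{d\varphi}{\pi}.
\]
Multiplying the two estimates, we get
\[
  (m_++m_-)^2-(m_+-m_-)^2=4m_+m_-\geqslant\frac{\gamma(p)^2}4.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rotation}
Let $A,B\in\Mat_n(\C)$, and put
\[
  A_\theta=A\cos\theta+B\sin\theta,
  \qquad
  B_\theta=-A\sin\theta+B\cos\theta.
\]
Then
\[
  \int_0^{2\pi}\|A_\theta B_\theta^*\|_1\,\frac{d\theta}{2\pi}
  \leqslant\frac1\pi\Bigl(\|A\|_2^2+\|B\|_2^2+\|AB^*-BA^*\|_1\Bigr).
\]
\end{proposition}

\begin{proof}
The matrix $H=-i(AB^*-BA^*)$ is Hermitian, and
\[
  (A\pm iB)(A\pm iB)^*=AA^*+BB^*\pm H.
\]
Fix $\varepsilon>0$ and set
\[
  Q=AA^*+BB^*+|H|+\varepsilon I,
  \qquad a=Q^{-1/2}(A+iB),
  \qquad b=Q^{-1/2}(A-iB).
\]
Then $a$, $b$ and $T=ab^*$ have norm less than $1$.  Since
$T^*T\leqslant bb^*$ and $TT^*\leqslant aa^*$,
\begin{equation}\label{eq:defects}
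  aa^*-bb^*\leqslant I-T^*T,
  \qquad
  bb^*-aa^*\leqslant I-TT^*.
\end{equation}
From $A_\theta\pm iB_\theta=e^{\mp i\theta}(A\pm iB)$ we obtain
\[
  A_\theta=\frac12Q^{1/2}(e^{-i\theta}a+e^{i\theta}b),
  \qquad
  B_\theta^*=\frac i2(e^{i\theta}a^*-e^{-i\theta}b^*)Q^{1/2}.
\]
Therefore
\[
  A_\theta B_\theta^*=\frac12Q^{1/2}N_\theta Q^{1/2},
  \qquad
  N_\theta=\im(e^{-2i\theta}T)+\frac i2(aa^*-bb^*).
\]
Define the positive matrix
\[
  L_\theta=\int_0^{2\pi}|\sin(\varphi-2\theta)|\,P_T(\varphi)\,
  \frac{d\varphi}{2\pi}.
\]

Let $\xi\neq0$ and $p(\varphi)=\xi^*P_T(\varphi)\xi$.  By \eqref{eq:moments},
the real part of $\xi^*N_\theta\xi$ is
\[
  \int_0^{2\pi}\sin(\varphi-2\theta)\,p(\varphi)\,\frac{d\varphi}{2\pi}.
\]
By \eqref{eq:defects} and Lemma~\ref{lem:szego}, its imaginary part has
absolute value at most $\gamma(p)/2$.  Lemma~\ref{lem:half-circles} now gives
\[
  |\xi^*N_\theta\xi|\leqslant\xi^*L_\theta\xi
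  \qquad(\xi\in\C^n).
\]
Replace $\xi$ by $Q^{1/2}\xi$ and apply Lemma~\ref{lem:trace-norm}.  We get
\[
  \|A_\theta B_\theta^*\|_1\leqslant\frac12\tr(QL_\theta).
\]
The mean of $|\sin|$ is $2/\pi$, so by \eqref{eq:moments} the mean of
$L_\theta$ over $\theta$ is $(2/\pi)I$.  Hence
\[
  \int_0^{2\pi}\|A_\theta B_\theta^*\|_1\,\frac{d\theta}{2\pi}
  \leqslant\frac{\tr Q}\pi
  =\frac1\pi\Bigl(\|A\|_2^2+\|B\|_2^2+\|H\|_1+n\varepsilon\Bigr).
\]
Finally let $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:gaussian}
Let $Y\in\Mat_n(\C)^3$, and let $g,h$ be independent standard Gaussian
vectors in $\R^3$.  Then
\[
  \E\,\|Y(g)Y(h)^*\|_1
  \leqslant\frac2\pi\sum_{k=1}^3\|Y_k\|_2^2
  +\frac1\pi\,\E\,\|Y(g)Y(h)^*-Y(h)Y(g)^*\|_1.
\]
\end{corollary}

\begin{proof}
For each $\theta$, the pair
$(g\cos\theta+h\sin\theta,\,-g\sin\theta+h\cos\theta)$ has the same
distribution as $(g,h)$.  Apply Proposition~\ref{prop:rotation} to $A=Y(g)$
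and $B=Y(h)$, and take expectations.
\end{proof}

\section{Proof of the main theorem}

By Lemma~\ref{lem:duality}, we have to show $c_n\leqslant\frac12$.  Let
$(R,X)$ be the pair from Lemma~\ref{lem:extremizer}.  Define Hermitian
matrices $D$ and $C=(C_1,C_2,C_3)$ by
\[
  D=R-\sum_{k=1}^3X_kR^{-1}X_k,
  \qquad
  C_m=-i\bigl(X_kR^{-1}X_l-X_lR^{-1}X_k\bigr),
\]
where $(k,l,m)$ runs through the cyclic permutations of $(1,2,3)$.
Admissibility says that $(I_2\ot R^{-1/2})S_X(I_2\ot R^{-1/2})$ is a Hermitian
contraction, so its square is at most the identity.  Using
$\sigma_k\sigma_l=-\sigma_l\sigma_k=i\sigma_m$, we find
\[
  0\leqslant I_2\ot R-S_X(I_2\ot R^{-1})S_X=I_2\ot D+S_C.
\]
By Lemma~\ref{lem:admissible}, $\pm C(v)\leqslant D$ for all $v\in\Sph$.
Lemma~\ref{lem:trace-norm} then gives
\begin{equation}\label{eq:commutator}
  \|C(w)\|_1\leqslant|w|\tr D
  \qquad(w\in\R^3).
\end{equation}

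Let $g,h$ be independent standard Gaussian vectors in $\R^3$.  The mean
length of a standard Gaussian vector is $\sqrt{8/\pi}$ in dimension three and
$\sqrt{\pi/2}$ in dimension two.  The length of $g\times h$ is $|g|$ times the
length of the projection of $h$ onto $g^\perp$.  Thus
\[
  \E\,|g|=\sqrt{8/\pi},
  \qquad
  \E\,|g\times h|=2.
\]
Since $g/|g|$ is uniform on $\Sph$ and independent of $|g|$, identity
\eqref{eq:stationary} becomes
\[
  \E\,|X(g)|=\sqrt{8/\pi}\;c_nR.
\]
We use this once for $g$ and once for $h$.  As $\tr R=1$,
\begin{equation}\label{eq:squaring}
  \begin{aligned}
    \frac8\pi\,c_n^2
    &=\E\tr\bigl(|X(g)|\,R^{-1}\,|X(h)|\bigr)\\
    &=\E\tr\bigl(\sgn(X(g))\,X(g)R^{-1}X(h)\,\sgn(X(h))\bigr)\\
    &\leqslant\E\,\|X(g)R^{-1}X(h)\|_1.
  \end{aligned}
\end{equation}

Put $Y_k=X_kR^{-1/2}$.  Then $Y(g)Y(h)^*=X(g)R^{-1}X(h)$, and
\[
  \sum_{k=1}^3\|Y_k\|_2^2=1-\tr D,
  \qquad
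  Y(g)Y(h)^*-Y(h)Y(g)^*=i\,C(g\times h).
\]
Combining \eqref{eq:squaring}, Corollary~\ref{cor:gaussian} and
\eqref{eq:commutator}, we arrive at
\[
  \frac8\pi\,c_n^2
  \leqslant\frac2\pi(1-\tr D)+\frac2\pi\tr D=\frac2\pi.
\]
Hence $c_n\leqslant\frac12$.  This proves \eqref{eq:intro} and
Theorem~\ref{thm:main}.\qed

\begin{corollary}\label{cor:classification}
There is a PPT state on $\C^m\ot\C^n$ that violates a Bell inequality with
projective measurements on $\C^m$ and $\C^n$ if and only if
$\min(m,n)\geqslant3$.
\end{corollary}

\begin{proof}
If $\min(m,n)=1$, every state is a product state.  If $\min(m,n)=2$, apply
Theorem~\ref{thm:main}, exchanging the parties if necessary.  V\'ertesi and
Brunner \cite{VB} give a PPT state on $\C^3\ot\C^3$ and projective
measurements whose statistics violate a Bell inequality.  For
$m,n\geqslant3$, embed their state, and add the projection onto the
orthogonal complement of $\C^3$ to one outcome of each measurement.  The
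statistics do not change.
\end{proof}

\begin{remark}
The constant in \eqref{eq:intro} is attained by the scalar pair $R=1$,
$X=(1,0,0)$.  Thus $c_n=\frac12$ for all $n$.  Since tensor powers and local
filters preserve the PPT property, Theorem~\ref{thm:main} also applies after
filtering any number of copies of any bipartite PPT state, provided the first
party is left with a qubit.
\end{remark}

\begin{remark}
Two questions are not answered here.  The first is whether a PPT state on
$\C^2\ot\C^n$ can violate a Bell inequality when the qubit is measured with
POVMs having three or more outcomes.  A projective dilation of such a POVM
acts on a larger space, so Theorem~\ref{thm:main} does not apply to it.  The
second is whether the party holding $\C^n$ can steer the qubit.
\end{remark}

\end{document}
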